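\documentclass[11pt]{article}
\usepackage{a4wide}
\usepackage{amsmath,amssymb}
\newtheorem{defi}{Definition}[section]
\newtheorem{theo}[defi]{Theorem}
\newtheorem{lemma}[defi]{Lemma}
\newtheorem{prop}[defi]{Proposition}
\newenvironment{proof}{\par\noindent{\it Proof : }}{\hfill$\square$\par\medskip}
\newcommand{\Cyl}{{\rm Cyl}}
\newcommand{\Card}{{\rm Card}}

\title{Accidental Parabolics and Visual Distances}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

{\footnotesize
\begin{center}
{\bf Abstract.} We give a short proof of Dahmani's theorem that a finitely
presented group has, up to conjugacy, finitely many images in a relatively
hyperbolic group by morphisms without accidental parabolic. Canonical cylinders
are defined by one inequality on visual distances, and they coincide in
triangles because a geometric series converges.
\end{center}
}

\vskip .5cm

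The subject begins with a finiteness theorem of W.~Thurston.

\begin{theo}(\cite{Thu} 8.8.6)
Given a hyperbolic surface $S$ of finite area and a geometrically finite
hyperbolic 3-manifold $N$, the images of the type-preserving embeddings
$\pi_1(S)\to\pi_1(N)$ fall into finitely many conjugacy classes.
\end{theo}

M.~Gromov (\cite{Gro} 5.3.C') stated an analogue for one-ended finitely
presented subgroups of hyperbolic groups, and T.~Delzant \cite{Del} proved a
version for morphisms that need not be injective. F.~Dahmani \cite{Dah}
extended it to relatively hyperbolic groups, under the following condition.

\medskip
\noindent{\bf Definition \cite{Dah} :} Let $\Gamma$ be relatively hyperbolic. A
morphism $h:G\to\Gamma$ has an \emph{accidental parabolic} if its image is
parabolic, or if it factors through a surjection of $G$ onto a non-trivial
amalgam or an HNN extension whose edge group has finite or parabolic image in
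$\Gamma$.

\begin{theo}(Dahmani \cite{Dah})\label{theo;main}
If $G$ is finitely presented and $\Gamma$ is relatively hyperbolic, the
subgroups $h(G)$, where $h:G\to\Gamma$ ranges over the morphisms without
accidental parabolic, fall into finitely many conjugacy classes.
\end{theo}

Our purpose is to give a short proof of this theorem, with no further
assumption on torsion or on the parabolic subgroups. We quote only the
description of relative hyperbolicity by a cusped space, the basic inequalities
of hyperbolic spaces, and Bass--Serre theory.

The difficult part of the proof in \cite{Dah} is an adaptation of the canonical
cylinders of E.~Rips and Z.~Sela \cite{RS}. These are thickened geodesics which,
in finitely many given triangles, coincide \emph{exactly} away from the centers.
They are obtained by re-routing coarse piecewise geodesics and counting channels,
and in \cite{Dah} angles have to be controlled at each step. We use instead the
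visual distance $\rho_v$ seen from a point $v$, and set
$$\Cyl(x,y)=\{v\in\Gamma \mid \rho_v(x,y)>t\}.$$
The triangle inequality gives $|\rho_v(x,y)-\rho_v(x,z)|\leq\rho_v(y,z)$, and
the right side decays exponentially as $v$ moves from the center of the triangle
towards $x$. Thus the thresholds $t$ for which two cylinders disagree form a set
of small measure, and any other threshold will do. Since we work in the cusped
space and use only the points of $\Gamma$, there are no angles. The parabolic
subgroups appear only as labels of the long gaps in a cylinder.

Much of the plan is borrowed. Cylinders, the choice of a parameter adapted to
the triangles, and slices come from \cite{RS}. Our rank function is essentially
a primitive of their difference cocycle. The last section is a combinatorial
form of Delzant's argument \cite{Del}, which builds on Dunwoody's tracks
\cite{Dun}, and our long gaps play the role of the parabolic slices of
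\cite{Dah}. Visual distances are due to Gromov \cite{Gro}, and the related Floyd
distances were applied to relatively hyperbolic groups by V.~Gerasimov
\cite{Ger}. Exponentially small errors along the legs of a triangle are also the
main feature of I.~Mineyev's bicombing \cite{Min}, which is combined with
Delzant's method in the work on finite index rigidity \cite{Laz,LRS}. We do not
know of an earlier definition of cylinders by a threshold on visual distances.

Two other approaches should be mentioned. Cylinders that suit all triangles at
once are known for cubulated, and more generally residually finite, hyperbolic
groups \cite{LS,PSZ}. Limiting actions on real trees and tree-graded spaces give
related finiteness theorems under different hypotheses \cite{RS94,DS}. Neither
approach is used here.

Section 1 recalls the cusped space and the visual distances. In Section 2 we
construct the cylinders and turn them into words (Theorem \ref{theo;words}). In
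Section 3 we fold these words into a tree, and prove Theorem \ref{theo;main}
with a bound on the generators of the image (Theorem \ref{theo;bound}).

\section{Relatively Hyperbolic Groups and Visual Distances.}

\subsection{Definitions}

As in \cite{Dah}, we follow B.~Bowditch \cite{Bow}. A group $\Gamma$ is
\emph{relatively hyperbolic} if it acts on a connected hyperbolic graph in which
each edge lies in finitely many circuits of each length, with finite quotient,
finite edge stabilizers, and finitely generated vertex stabilizers. A subgroup
is \emph{parabolic} if it fixes a vertex of infinite valence. Such a group is
finitely generated. Let $P_1,\dots,P_k$ represent the conjugacy classes of the
stabilizers of vertices of infinite valence.

The \emph{cusped space} $X$ of Groves and Manning is a connected, locally finite
graph. It is obtained from a Cayley graph of $\Gamma$ by attaching a
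combinatorial horoball along each coset $\gamma P_i$, and $\Gamma$ acts on it by
isometries. Distinct horoballs meet only in the Cayley graph, and the horoball
on $\gamma P_i$ has stabilizer $\gamma P_i\gamma^{-1}$. We use the following
standard fact.

\begin{theo}(\cite{GM} Theorem 3.25, see also \cite{Hru} Theorem 5.1)
The cusped space of a relatively hyperbolic group is Gromov hyperbolic.
\end{theo}

We regard $\Gamma$ as a subset of $X$. The distance $d$ is always that of $X$,
and $B(x,r)$ is the closed ball, empty if $r<0$. Every ball contains finitely
many elements of $\Gamma$. A \emph{cusp} is a connected component of
$\{p\in X\mid d(p,\Gamma)>1\}$. It lies in a single horoball, so \emph{the
stabilizer of a cusp is parabolic}.

Write $(x\cdot y)_v=\frac12(d(v,x)+d(v,y)-d(x,y))$. We fix $\delta\geq1$ such
that, for all points and all geodesics of $X$ (\cite{GH} Chapter 2):
\begin{itemize}
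\item[(H1)] $(x\cdot z)_v\geq\min\{(x\cdot y)_v,(y\cdot z)_v\}-\delta$;
\item[(H2)] $(x\cdot y)_v\leq d(v,[x,y])\leq(x\cdot y)_v+\delta$;
\item[(H3)] points of $[x,y]$ and $[x,z]$ at the same distance
$s\leq(y\cdot z)_x$ from $x$ are at most $\delta$ apart.
\end{itemize}
Set $A=7\delta$. If $v$ and $w$ are within $A$ of $[x,y]$, comparison with
nearest points of $[x,y]$ gives
\begin{gather}
d(x,y)\leq d(x,v)+d(v,y)\leq d(x,y)+2A, \label{eq;sum}\\
d(v,w)\leq|d(x,v)-d(x,w)|+4A. \label{eq;height}
\end{gather}

\subsection{Visual distances}

For $v,x,y\in\Gamma$, put
$$q_v(x,y)=2^{-(x\cdot y)_v/2\delta},\qquad
\rho_v(x,y)=\inf\sum_{i=1}^m q_v(x_{i-1},x_i),$$
the infimum being over the chains $x=x_0,\dots,x_m=y$ in $\Gamma$ with $m\geq1$.
The function $\rho_v$ is symmetric and satisfies the triangle inequality, and
$\rho_{\gamma v}(\gamma x,\gamma y)=\rho_v(x,y)$. It does not vanish on the
diagonal, which is harmless. The next lemma is classical, and we recall its
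proof.

\begin{lemma}(Frink's inequality \cite{Fri}, \cite{GH} Chapter 7)\label{lem;frink}
One has $\frac12q_v\leq\rho_v\leq q_v$.
\end{lemma}

\begin{proof}
The upper bound is clear. By (H1), applied at most twice, the value of $q_v$ on
the ends of a chain of at most three steps is at most twice its largest value on
a step. We show by induction on $m$ that a chain of sum $s$ satisfies
$q_v(x_0,x_m)\leq2s$. Choose a step $(x_{i-1},x_i)$ such that the sums before it
and after it are both at most $s/2$. Then $q_v(x_0,x_{i-1})$,
$q_v(x_{i-1},x_i)$ and $q_v(x_i,x_m)$ are at most $s$, where we omit the first
term if $i=1$ and the last if $i=m$. Hence $q_v(x_0,x_m)\leq2s$.
\end{proof}

\section{Cylinders and words for finitely many triangles}

A \emph{triangle} of $\Gamma$ is a triple of elements, not necessarily distinct.
We fix $n\geq1$ and a family of at most $n$ triangles. Let $\mathcal F$ be the
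set of their $\Gamma$-translates, with the vertices taken in any order.

\subsection{Cylinders and the choice of a threshold}

\begin{defi}(Cylinders)
Given $t\in(\frac18,\frac14)$, the cylinder of $x,y\in\Gamma$ is
$\Cyl(x,y)=\{v\in\Gamma\mid\rho_v(x,y)>t\}$.
\end{defi}

Cylinders are equivariant, and $\Cyl(x,y)=\Cyl(y,x)$. For $v\in\Gamma$ and any
geodesic $[x,y]$,
\begin{equation}\label{eq;cyl}
d(v,[x,y])\leq2\delta\ \Longrightarrow\ v\in\Cyl(x,y)\ \Longrightarrow\
d(v,[x,y])\leq A.
\end{equation}
Indeed, by (H2) and Lemma \ref{lem;frink}, the first condition gives
$\rho_v(x,y)\geq\frac14$, and the second gives $q_v(x,y)>\frac18$, that is
$(x\cdot y)_v<6\delta$. In particular $\Cyl(x,y)$ is finite and contains $x$ and
$y$.

Let $N=\Card(\Gamma\cap B(1,5A))$, and let $R$ be the least positive integer such
that
$$6nN\sum_{k\geq R}2^{-k/2\delta}<\frac18.$$
It depends only on $n$ and $X$.

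\begin{prop}(Coincidence of cylinders)\label{prop;cyl}
There is a threshold $t$ such that, for all $(x,y,z)\in\mathcal F$, the cylinders
$\Cyl(x,y)$ and $\Cyl(x,z)$ have the same intersection with
$B(x,(y\cdot z)_x-R)$.
\end{prop}

\begin{proof}
Fix $(x,y,z)$ and put $a=(y\cdot z)_x$. For an integer $k\geq R$, let $V_k$ be
the set of $v\in\Gamma$ within $A$ of $[x,y]\cup[x,z]$ such that
$a-k-1<d(x,v)\leq a-k$. By (\ref{eq;cyl}), whatever $t$ is, a point of the ball
that belongs to one of the two cylinders lies in some $V_k$. By
(\ref{eq;height}), $V_k$ is the union of two sets of diameter at most $5A$, so it
has at most $2N$ elements.

For $v\in V_k$ we have $(y\cdot z)_v\geq a-d(x,v)\geq k$, and therefore
$$|\rho_v(x,y)-\rho_v(x,z)|\leq\rho_v(y,z)\leq2^{-k/2\delta}.$$
The thresholds for which $v$ belongs to exactly one of the two cylinders thus
form an interval of length at most $2^{-k/2\delta}$. Up to translation there are
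at most $3n$ corners to consider. The excluded thresholds have total measure at
most $6nN\sum_{k\geq R}2^{-k/2\delta}$, which is less than the length of
$(\frac18,\frac14)$.
\end{proof}

From now on $t$ is such a threshold.

\subsection{Slices and gaps}

\begin{defi}(Rank and slices, after \cite{RS})
The rank of $v\in\Cyl(x,y)$ is
\begin{align*}
r_{xy}(v)={}&2\,\Card\{w\in\Cyl(x,y)\mid d(v,w)>6A,\ d(x,w)<d(x,v)\}\\
&+\Card\{w\in\Cyl(x,y)\mid d(v,w)\leq6A\}.
\end{align*}
The slices of $\Cyl(x,y)$ are the non-empty level sets $S_1,\dots,S_m$ of
$r_{xy}$, in order of increasing rank.
\end{defi}

\begin{lemma}(Properties of the rank)\label{lem;rank}
Let $v,v'\in\Cyl(x,y)$.
\begin{enumerate}
\item $r_{xy}(v)+r_{yx}(v)=2\,\Card(\Cyl(x,y))$. Hence exchanging $x$ and $y$
reverses the list of slices.
\item $r_{xy}(v)$ is determined by $x$, $v$ and $\Cyl(x,y)\cap B(x,d(x,v)+6A)$.
\item If $d(x,v')>d(x,v)+12A$, then $r_{xy}(v')>r_{xy}(v)$. Hence slices have
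diameter at most $16A$.
\end{enumerate}
\end{lemma}

\begin{proof}
If $w$ is in the cylinder and $d(v,w)>6A$, then $|d(x,v)-d(x,w)|>2A$ by
(\ref{eq;height}). By (\ref{eq;sum}), whichever of $v$ and $w$ is closer to $x$
is strictly farther from $y$. So every $w$ contributes exactly $2$ to
$r_{xy}(v)+r_{yx}(v)$, which proves 1.

Any $w$ that contributes to $r_{xy}(v)$ satisfies $d(x,w)\leq d(x,v)+6A$, which
proves 2. Under the hypothesis of 3, such a $w$ satisfies $d(x,w)<d(x,v')-6A$,
and contributes $2$ to $r_{xy}(v')$. As $v$ contributes only $1$ to its own rank,
$r_{xy}(v')>r_{xy}(v)$. The bound on diameters follows from (\ref{eq;height}).
\end{proof}

We say that the gap between two consecutive slices $S$ and $S'$ is \emph{long} if
$d(S,S')>32A$, and \emph{short} otherwise. Here $d(S,S')$ is the least distance
between a point of $S$ and a point of $S'$.

\begin{lemma}(A long gap determines a cusp)\label{lem;gap}
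Let $S,S'$ be consecutive slices of $\Cyl(x,y)$, in this order, with a long gap.
Then
$$I=\{p\in[x,y]\mid d(x,p)\geq d(x,S)+13A,\ \ d(y,p)\geq d(y,S')+13A\}$$
is a non-empty segment whose closed $\delta$-neighborhood lies in a cusp. This
cusp does not depend on the geodesic $[x,y]$.
\end{lemma}

\begin{proof}
Let $u\in S$ be closest to $x$, and $u'\in S'$ closest to $y$. By
(\ref{eq;height}), $|d(x,u')-d(x,u)|>28A$, and by Lemma \ref{lem;rank}.3 the
larger of the two distances is $d(x,u')$. Then (\ref{eq;sum}) gives
$d(x,u)+d(y,u')<d(x,y)-26A$, so $I$ is not empty.

Suppose that some $v\in\Gamma$ is within $2\delta$ of $I$. Then $v\in\Cyl(x,y)$
by (\ref{eq;cyl}). Moreover $d(x,v)>d(x,u)+12A$ and $d(y,v)>d(y,u')+12A$. By
Lemma \ref{lem;rank}, the slice of $v$ comes strictly after $S$ and strictly
before $S'$, which is impossible. So the $\delta$-neighborhood of $I$, which is
connected, stays at distance greater than $\delta\geq1$ from $\Gamma$, and lies
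in a cusp. The last assertion follows from (H3) with $z=y$.
\end{proof}

\subsection{The word of a cylinder}

\begin{defi}(Words)
If $\Cyl(x,y)$ has slices $S_1,\dots,S_m$, its word is
$$W(x,y)=(U_0,S_1,U_1,\dots,U_{m-1},S_m,U_m),$$
where $U_0=\{x\}$ and $U_m=\{y\}$. For $0<i<m$, the letter $U_i$ is
$S_i\cup S_{i+1}$ if the gap between these slices is short, and is the cusp of
Lemma \ref{lem;gap} if it is long.
\end{defi}

Words are equivariant, and $W(y,x)$ is the reverse of $W(x,y)$. Each letter is
either a cusp or a non-empty subset of $\Gamma$ of diameter at most $64A$. Since
$\Gamma$ acts freely on itself, \emph{the stabilizer of a letter is finite or
parabolic}.

For $(x,y,z)\in\mathcal F$, let $j_x$ be the largest index $i$ such that the
$i$-th slice of $\Cyl(x,y)$ meets $B(x,(y\cdot z)_x-R-62A)$, with $j_x=0$ if
there is none. Define $j_y$ and $j_z$ by permuting the vertices. Finally, set
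$L=2R+129A$.

\begin{theo}(Coincidence of words)\label{theo;words}
For every $(x,y,z)\in\mathcal F$, the following hold.
\begin{enumerate}
\item The number $j_x$ is unchanged when $y$ and $z$ are exchanged, and the words
$W(x,y)$ and $W(x,z)$ have the same first $2j_x+1$ letters.
\item No slice of $\Cyl(x,y)$ is both among the first $j_x$ and among the last
$j_y$.
\item Call the other slices of $\Cyl(x,y)$ \emph{central}, and likewise on the
two other sides. The union of the central slices of the three sides, which we
call the \emph{core} of the triangle, has diameter at most $L$.
\end{enumerate}
\end{theo}

\begin{proof}
Put $a=(y\cdot z)_x$. Write $S_i,U_i$ for the letters of $W(x,y)$, and
$S'_i,U'_i$ for those of $W(x,z)$. We first claim:
\begin{itemize}
\item[$(*)$] if $S_i$ or $S'_i$ meets $B(x,a-R-18A)$, then $S_k=S'_k$ for all
$k\leq i$.
\end{itemize}
Let $v$ be a point of that slice in that ball. By Proposition \ref{prop;cyl} and
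Lemma \ref{lem;rank}.2, a point of $B(x,a-R-6A)$ that belongs to one cylinder
belongs to the other, with the same rank. This applies to $v$. By Lemma
\ref{lem;rank}.3, it then applies to every point of either cylinder whose rank is
at most that of $v$. This proves $(*)$.

It follows that $j_x$ is symmetric in $y$ and $z$, and that $S_i=S'_i$ for
$1\leq i\leq j_x$. By Lemma \ref{lem;rank}.3 these slices lie in
$B(x,a-R-50A)$. They therefore contain neither $y$ nor $z$, and each has a
successor in both cylinders.

We have $U_0=U'_0$. Let $1\leq i\leq j_x$. If $S_{i+1}=S'_{i+1}$ and the gap
after $S_i$ is short, then $U_i=U'_i$. If $S_{i+1}\neq S'_{i+1}$, then by $(*)$
neither slice meets $B(x,a-R-18A)$, so both gaps are long. It remains to treat
the case of two long gaps. Their segments $I$ begin at the points of $[x,y]$ and
$[x,z]$ at distance $d(x,S_i)+13A\leq a$ from $x$. By (H3) these two points are at
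most $\delta$ apart, so the cusps $U_i$ and $U'_i$ meet, and are equal. This
proves 1.

Let $b=(x\cdot z)_y=d(x,y)-a$. The points of the first $j_x$ slices of
$\Cyl(x,y)$ are at distance less than $a$ from $x$, and those of the last $j_y$
slices are at distance less than $b$ from $y$. This proves 2.

A point $v$ of a central slice of $\Cyl(x,y)$ satisfies $d(x,v)>a-R-62A$ and
$d(y,v)>b-R-62A$, and is within $A$ of $[x,y]$. It is therefore within $R+64A$ of
the point of $[x,y]$ at distance $a$ from $x$. By (H3), this point and its
analogues on the two other sides are pairwise at most $\delta$ apart. This proves
3.
\end{proof}

\section{The image of a finitely presented group}

Let $G$ be the fundamental group of a finite connected simplicial complex $P$ of
dimension at most $2$, with at most $n$ triangles, $n\geq1$. Every finitely
presented group is of this form. In this section we prove the following.

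\begin{theo}(Short generators)\label{theo;bound}
If $h:G\to\Gamma$ has no accidental parabolic, then a conjugate of $h(G)$ is
generated by a subset of $\Gamma\cap B(1,2nL)$.
\end{theo}

The set $\Gamma\cap B(1,2nL)$ is finite and does not depend on $h$, so Theorem
\ref{theo;main} follows. Note that its radius is $O(n\log(n+1))$, by the choice
of $R$.

\subsection{The tree $T$.}

The group $G$ acts freely on the simplices of the universal cover $\tilde P$.
Choose an $h$-equivariant map from the vertices of $\tilde P$ to $\Gamma$. The
triangles of $\tilde P$ are sent to translates of at most $n$ triangles of
$\Gamma$, and we apply Section 2 to this family.

Consider an edge of $\tilde P$ whose ends are sent to $x$ and $y$. Subdivide it
so that its vertices, ends included, are labelled by the successive letters of
$W(x,y)$. This turns the $1$-skeleton of $\tilde P$ into a connected graph $Y$,
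with an action of $G$ and an $h$-equivariant labelling. The graph $Y$ is
bipartite, with \emph{slice vertices} (the letters $S_i$) and \emph{gap vertices}
(the letters $U_i$, which include the vertices of $\tilde P$).

For each triangle $\Delta$ of $\tilde P$, sent to $(x,y,z)$, we make two kinds of
identifications in the cycle $\partial\Delta\subset Y$.
\begin{itemize}
\item \emph{Folding.} At the corner sent to $x$, we identify the initial paths of
length $2j_x$ of the two sides, and similarly at the other corners. By Theorem
\ref{theo;words}, this identifies only vertices with the same label.
\item \emph{Pinching.} We identify all the \emph{central vertices} of $\Delta$,
that is, the slice vertices that correspond to its central slices.
\end{itemize}
Let $T$ be the graph whose vertices are the classes of the equivalence relation
so generated, two classes being joined by a single edge when they have adjacent
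representatives. It is connected and bipartite, and $G$ acts on it preserving
the two types of vertices.

\begin{lemma}\label{lem;tree}
The graph $T$ is a tree.
\end{lemma}

\begin{proof}
First perform on $\partial\Delta$ only the identifications of $\Delta$, and merge
multiple edges. By Theorem \ref{theo;words}.2, folding leaves three segments
attached to a cycle, possibly reduced to a point, whose slice vertices are the
central ones. Pinching turns this cycle into a star. The result is a tree
$T_\Delta$, and the map $\partial\Delta\to T$ factors through it.

Let $e$ be an edge of $T$. The image of each $\partial\Delta$ crosses $e$ an even
number of times. Since $\tilde P$ is simply connected, the same holds for every
closed path of $Y$. There is therefore a function $f$ from the vertices of $Y$ to
$\mathbb Z/2$ that changes value exactly along the edges sent to $e$. Two
vertices identified by $\Delta$ are joined by a path of $\partial\Delta$ that
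becomes closed in $T_\Delta$, so they have the same value of $f$. Thus $f$
descends to $T$, where it changes value along $e$ and along no other edge. Hence
every edge separates $T$.
\end{proof}

\subsection{If $h$ has no accidental parabolic.}

We now assume that $h$ has no accidental parabolic.

\begin{lemma}\label{lem;fixed}
The group $G$ fixes a vertex of $T$.
\end{lemma}

\begin{proof}
Gap vertices are identified only by folding, so each class of gap vertices has a
single label, and the image by $h$ of its stabilizer preserves this label. Every
edge of $T$ has such a class as an end. So edge stabilizers have finite or
parabolic image in $\Gamma$.

Suppose that $G$ fixes no vertex. Being finitely generated, it contains an
element that translates along an axis (\cite{Ser} I.6.5). Choose an edge $e$ of
this axis, and collapse all the edges outside the orbit of $e$. We get an action
without inversion or fixed vertex, with one orbit of edges. By Bass--Serre
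theory, $G$ is a non-trivial amalgam or an HNN extension over the stabilizer of
$e$. This is an accidental parabolic, the surjection being the identity of $G$.
\end{proof}

\subsection{Generators for the image.}

We can now prove Theorem \ref{theo;bound}. Let $\lambda$ be a $G$-invariant class
of vertices of $Y$, given by Lemma \ref{lem;fixed}. It suffices to find
$v\in\Gamma$ and generators $g$ of $G$ such that $d(v,h(g)v)\leq2nL$, since the
elements $v^{-1}h(g)v$ then lie in $B(1,2nL)$.

Suppose first that $\lambda$ contains no central vertex of any triangle. Its
elements are then related by folding alone, so they have the same label $U$,
which $h(G)$ preserves. As $h(G)$ is not parabolic, $U$ is not a cusp. It is a
non-empty subset of $\Gamma$ of diameter at most $64A\leq L$, and any $v\in U$
will do.

Otherwise, let $D$ be the graph whose vertices are the triangles of $\tilde P$
with a central vertex in $\lambda$, two triangles being adjacent when their cores
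intersect. This graph is connected. Indeed, any two central vertices in $\lambda$
are related by a sequence of foldings and pinchings. Along this sequence the
label changes only at a pinching, and there it passes from one central slice of a
triangle of $D$ to another central slice of the same triangle.

The group $G$ acts freely on the vertices of $D$, with at most $n$ orbits. Choose
a connected subgraph $D_0$ with exactly one vertex in each orbit. Since $D$ is
connected, $G$ is generated by the elements $g$ such that a vertex of $gD_0$ is
adjacent to a vertex of $D_0$. Let $Z\subset\Gamma$ be the union of the cores of
the triangles of $D_0$. By Theorem \ref{theo;words}.3 and the connectedness of
$D_0$, the diameter of $Z$ is at most $nL$. For each of our generators, $h(g)Z$
meets $Z$, so $d(v,h(g)v)\leq2nL$ for any $v\in Z$. This proves Theorem
\ref{theo;bound}, and with it Theorem \ref{theo;main}. \hfill$\square$

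{\footnotesize
\begin{thebibliography}{RS94}

\bibitem[Bow]{Bow} B.~Bowditch, \emph{Relatively hyperbolic groups}, Internat. J.
Algebra Comput. 22 (2012), 1250016.

\bibitem[Dah]{Dah} F.~Dahmani, \emph{Accidental parabolics and relatively
hyperbolic groups}, Israel J. Math. 153 (2006), 93--127; arXiv:math/0210421.

\bibitem[Del]{Del} T.~Delzant, \emph{L'image d'un groupe dans un groupe
hyperbolique}, Comment. Math. Helv. 70 (1995), 267--284.

\bibitem[DS]{DS} C.~Dru\c{t}u, M.~Sapir, \emph{Groups acting on tree-graded spaces
and splittings of relatively hyperbolic groups}, Adv. Math. 217 (2008),
1313--1367.

\bibitem[Dun]{Dun} M.~Dunwoody, \emph{The accessibility of finitely presented
groups}, Invent. Math. 81 (1985), 449--457.

\bibitem[Fri]{Fri} A.~H.~Frink, \emph{Distance functions and the metrization
problem}, Bull. Amer. Math. Soc. 43 (1937), 133--142.

\bibitem[Ger]{Ger} V.~Gerasimov, \emph{Floyd maps for relatively hyperbolic
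groups}, Geom. Funct. Anal. 22 (2012), 1361--1399.

\bibitem[GH]{GH} E.~Ghys, P.~de la Harpe (eds.), \emph{Sur les groupes
hyperboliques d'apr\`es Mikhael Gromov}, Progr. Math. 83, Birkh\"auser, 1990.

\bibitem[Gro]{Gro} M.~Gromov, \emph{Hyperbolic groups}, in Essays in group theory,
MSRI Publ. 8, Springer, 1987, 75--263.

\bibitem[GM]{GM} D.~Groves, J.~F.~Manning, \emph{Dehn filling in relatively
hyperbolic groups}, Israel J. Math. 168 (2008), 317--429.

\bibitem[Hru]{Hru} G.~C.~Hruska, \emph{Relative hyperbolicity and relative
quasiconvexity for countable groups}, Algebr. Geom. Topol. 10 (2010), 1807--1856.

\bibitem[Laz]{Laz} N.~Lazarovich, \emph{Finite index rigidity of hyperbolic
groups}, arXiv:2302.04484.

\bibitem[LRS]{LRS} N.~Lazarovich, G.~Rahamim, A.~Sisto, \emph{Finite index
rigidity of relatively hyperbolic groups}, arXiv:2509.04323.

\bibitem[LS]{LS} N.~Lazarovich, M.~Sageev, \emph{Globally stable cylinders for
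hyperbolic CAT(0) cube complexes}, arXiv:2107.13292.

\bibitem[Min]{Min} I.~Mineyev, \emph{Straightening and bounded cohomology of
hyperbolic groups}, Geom. Funct. Anal. 11 (2001), 807--839.

\bibitem[PSZ]{PSZ} H.~Petyt, D.~Spriano, A.~Zalloum, \emph{Stable cylinders and
fine structures for hyperbolic groups and curve graphs}, arXiv:2501.13600.

\bibitem[RS94]{RS94} E.~Rips, Z.~Sela, \emph{Structure and rigidity in hyperbolic
groups I}, Geom. Funct. Anal. 4 (1994), 337--371.

\bibitem[RS95]{RS} E.~Rips, Z.~Sela, \emph{Canonical representatives and equations
in hyperbolic groups}, Invent. Math. 120 (1995), 489--512.

\bibitem[Ser]{Ser} J.-P.~Serre, \emph{Trees}, Springer, 1980.

\bibitem[Thu]{Thu} W.~Thurston, \emph{The geometry and topology of
three-manifolds}, Princeton lecture notes, 1979.

\end{thebibliography}
}

\end{document}
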